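\documentclass[twoside,11pt]{article}

\usepackage{amsmath,amssymb}

\renewcommand{\k}{\Bbbk}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\T}{{\mathcal T}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\U}{{\mathbf U}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\GKdim}{{\rm GKdim}\,}
\newcommand{\gldim}{{\rm gldim}\,}
\newcommand{\pd}{{\rm pd}}
\newcommand{\fd}{{\rm fd}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Sing}{{\rm Sing}\,}
\newcommand{\QGr}{{\rm QGr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\proof}{\noindent {\it Proof.$\;$}}
\newcommand{\qed}{\hfill \rule{1.5mm}{1.5mm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
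\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newtheorem{subtheorem}{Theorem}[subsection]
\newtheorem{subproposition}[subtheorem]{Proposition}
\newtheorem{subdefinition}[subtheorem]{Definition}
\newtheorem{sublemma}[subtheorem]{Lemma}
\newtheorem{subcorollary}[subtheorem]{Corollary}
\newtheorem{subremark}[subtheorem]{Remark}

\begin{document}

\title{{\vspace{-1.5cm} \bf The singular locus of quantum Richardson varieties.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the singular locus of the quantum Richardson varieties in an arbitrary flag variety $G/P$,
over any field and for any non-zero value of the deformation parameter, roots of unity included. A quantum
Richardson variety is regular at a prime ideal exactly when the classical variety is smooth along the
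corresponding stratum. In particular, it is smooth as a non-commutative projective scheme if and only if the
classical variety is smooth. We also decide which torus-invariant prime factors of quantum Schubert cell
algebras have finite global dimension. The proofs rest on a non-commutative form of Kumar's smoothness
criterion and on a factorisation of the affine charts of quantum flag varieties.
\end{abstract}

\section*{Introduction.}

\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification. Primary: 16T20, 16S38, 16E10, 17B37.
Secondary: 14M15.

Keywords and phrases: Quantum flag varieties, quantum Richardson varieties, quantum Schubert cells,
singular locus, global dimension, canonical bases.}

Consider a flag variety $G/P$. Its Schubert varieties $X_w$, its opposite Schubert varieties $X^u$ and their
intersections, the Richardson varieties $X_w^u$, are all normal and Cohen-Macaulay. Many of them are
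singular, and the position of the singularities is one of their most studied features.

The book [BL] surveys this subject; we only mention the works which bear on what follows. By [KL], a
Schubert variety is, near a torus-fixed point, the product of an affine space and of a transversal slice,
now called a Kazhdan-Lusztig variety. The smooth Schubert varieties of type A are classified in [LSa].
A criterion valid in all types is due to Kumar [Ku]: it compares the equivariant multiplicity at a fixed
point with the weights of the torus-stable curves through that point. The singularities of Richardson
varieties are reduced to those of Schubert varieties in [BC] and [KWY].\\

All these varieties have quantum analogues, and a recurring question is how much of their geometry survives
quantisation. For Schubert and Richardson varieties in the grassmannian, irreducibility and the
Cohen-Macaulay and Gorenstein properties are dealt with by Lenagan and Rigal [LR1], [LR2] and by Rigal and
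Zadunaisky [RZ1], with no restriction on the base field or on the parameter $q$. Schubert varieties of any
type are treated in [RZ2], for $q$ not a root of unity. These works use straightening laws and toric
degenerations, which do not detect smoothness, since a smooth variety usually has a singular degeneration.
Prime factors of infinite global dimension are known to occur in quantum groups [BG; section 6], but we are
not aware of any earlier description of the singularities of quantum Schubert or Richardson varieties.
The purpose of this article is to give one.

Fix a field $\k$ and $q\in\k^\ast$, and let $R_w^u$ be the quantum analogue of the homogeneous coordinate ring of
$X_w^u\subseteq G/P$. Following Serre's characterisation of regular local rings, say that $R_w^u$ is {\em regular} at a
prime ideal $\p$ if the Goldie quotient ring of $R_w^u/\p$ has finite flat dimension over $R_w^u$. Every
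prime ideal other than the irrelevant one belongs to a stratum, indexed by a subinterval $[u',w']$ of the
Bruhat interval $[u,w]$, and so does every point of $X_w^u$. Our main result (Theorem \ref{main}) is that
{\em $R_w^u$ is regular at $\p$ if and only if the complex variety $X_w^u$ is smooth along the stratum with the
same index}. It follows that the non-commutative projective scheme attached to $R_w^u$ has finite homological
dimension if and only if $X_w^u$ is smooth (Theorem \ref{proj}), and that quantum open Richardson varieties always
have finite global dimension (Corollary \ref{open}). On the way, we prove that a quantum Kazhdan-Lusztig
variety has finite global dimension if and only if the classical one is smooth (Theorem \ref{slices}). When $q$
is not a root of unity, these last algebras are all the torus-invariant prime factors of the quantum
Schubert cell algebras, and so they include those of quantum matrices. The results hold for every $G/P$,
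every $\k$ and every $q$.\\

Two difficulties have to be overcome. First, there is no jacobian criterion: a quantum Schubert cell
algebra usually needs fewer generators than its dimension. Semicontinuity is of limited help, since it goes in
one direction only and says nothing about a prescribed value of $q$. We replace the jacobian criterion by the
following observation. Although root vectors are not normal, if they are taken in a convex order then each of them
acts on the quotient by the right ideal which the previous ones generate. One may therefore
ask whether they form a regular sequence. This leads to a numerical criterion for finite global dimension, modelled on
that of Kumar, whose ingredients turn out not to depend on $\k$ and $q$.

Second, one has to pass from the torus-fixed points to arbitrary prime ideals, at which it may not be
possible to localise. For this, we show that each affine chart of a quantum Richardson variety factors as a product of
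two quantum Kazhdan-Lusztig varieties. The charts come from the work of Joseph [J] and Gorelik [G]. The factorisation
is a quantum version of [KL; Lemma A.4] and [KWY]; a Poisson version is in [LY].\\

Two remarks are in order. The classical singular locus is used here as an input, so that each known
description of it now applies verbatim to the quantum case; examples are given in Remark \ref{examples}.
On the other hand, we do not treat the torus-invariant subvarieties of $G/P$ which are not Richardson varieties,
such as general positroid varieties, nor factor algebras by primes which are not torus-invariant.\\

Section \ref{reminder} collects the known results on canonical bases that we use. The criterion for finite
global dimension is proved in section \ref{criterion}, for an abstract class of multigraded algebras. It is applied to
quantum Kazhdan-Lusztig varieties in section \ref{KLvarieties}. The charts are factorised in section
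\ref{charts}, and the singular locus is determined in section \ref{singularities}. The classical facts that we
need are listed as (C1) to (C5) in an appendix.

\paragraph{\em Notation and conventions.}
We write $\pd$ and $\fd$ for projective and flat dimension. If $M$ is a vector space graded by a lattice $Q$, with
finite dimensional components, its Hilbert series is $H_M=\sum_\chi \dim(M_\chi)z^\chi$; degrees in $Q$ are called weights.
Inequalities between series are meant coefficientwise. The augmentation ideal of a connected graded algebra $A$ is
$A_+$. When $A$ is also noetherian, $\gldim A=\pd_A\k$, on either side. The order on $\Z^l$ is the lexicographic
one: $a<b$ if $a_j<b_j$ for the first $j$ at which they differ.

\section{Reminder on quantum flag varieties.}\label{reminder}

Let $G$ be a simply connected semisimple complex group, with Weyl group $W$, root lattice $Q$, positive cone
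$Q^+$ and simple roots $\alpha_i$. The invariant form is normalised by $(\alpha,\alpha)=2$ for short roots. We fix a
non-zero dominant weight $\lambda$. Let $P$ be the associated parabolic subgroup, $W^P$ the set of minimal coset
representatives and $w^P$ its greatest element. Unless otherwise stated, $u,v,w$ belong to $W^P$.

\paragraph{\em Quantum Richardson varieties.}
Put $\A=\Z[t^{\pm1}]$, and make $\k$ an $\A$-algebra by $t\mapsto q$. Let $\U$ be Lusztig's $\A$-form of the quantised
enveloping algebra, with the conventions of [L]. Thus
\[
\Delta(E_i)=E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_{-\alpha_i}+1\otimes F_i ,
\]
and $K_\alpha$ acts on vectors of weight $\nu$ by $t^{(\alpha,\nu)}$. For $n\in\N$, let $V(n)$ be the Weyl module over $\A$ of
highest weight $n\lambda$, and let $\e_{w,n}$ be its extremal vector of weight $nw\lambda$, obtained from the highest weight
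vector by applying divided powers of the $F_i$. The $\U$-linear map $\iota:V(m+n)\to V(m)\otimes V(n)$ which matches the
highest weight vectors sends $\e_{w,m+n}$ to $\e_{w,m}\otimes\e_{w,n}$. The Demazure modules are
$V_w(n)=\U^+\e_{w,n}$ and $V^w(n)=\U^-\e_{w,n}$.

\begin{theorem} -- {\bf (Kashiwara)} -- \label{kashiwara}
The vector $\e_{w,n}$ belongs to the canonical basis of $V(n)$, and $V_w(n)$ and $V^w(n)$ are spanned by subsets of this basis.
The map $\U^+\to V(n)$, $y\mapsto y\e_{w,n}$, sends a subset of the canonical basis of $\U^+$ injectively into that of $V(n)$,
and the rest to zero.
\end{theorem}

See [K1; sections 3 and 4] and [K2; Prop. 8.2.2]. The quantum flag variety is the graded algebra
\[
R=\bigoplus_{n\in\N}R(n),\qquad R(n)={\rm Hom}_\A(V(n),\k),
\]
whose product is the transpose of $\iota$. The annihilators of the $V_w(n)$ form an ideal $I_w$, and those of the $V^u(n)$ form an
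ideal $I^u$. For $u\le w$, the {\em quantum Richardson variety} is
\[
R_w^u=R/(I_w+I^u).
\]
We put $R_w=R/I_w$; note that $I_{w^P}=I^1=0$. By Theorem \ref{kashiwara}, the ideals $I_w$ and $I^u$ are spanned by subsets
of the dual canonical basis which do not depend on $\k$ and $q$. In particular, all these algebras have the same characters
as in the classical case $(\k,q)=(\C,1)$. Let $c_v\in R(1)$ be the basis element dual to $\e_{v,1}$. Then
\begin{equation}\label{extremal}
c_v\in I_w\iff v\not\le w,\qquad\quad c_v\in I^u\iff v\not\ge u .
\end{equation}

\begin{theorem} -- {\bf (Caldero, Littelmann)} -- \label{string}
There is a rational polyhedral cone $\CC$ of dimension $\ell(w)+1$, on which the first coordinate is positive away from the origin,
and a basis $(b_s)$ of $R_w$ indexed by all the lattice points of $\CC$, such that the degree of $b_s$ is the first coordinate of $s$ and
\[
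b_sb_{s'}\in\k^\ast b_{s+s'}+\sum_{s''<s+s'}\k\, b_{s''}.
\]
\end{theorem}

This is the dual canonical basis in a string parametrisation adapted to $w$; see [Li] for the cone and [C; section 2] for the product,
and also [RZ2]. The structure constants lie in $\A$ and the leading one is a power of $t$, so the statement holds for all $\k$ and $q$.
It shows that $R_w$ is a domain. It also shows that $R_w$ is noetherian, its associated graded ring being generated by finitely many
elements which commute up to non-zero scalars. This applies to $R=R_{w^P}$.

\paragraph{\em PBW bases.}
For $y\in\U^+$, write $\Delta(y)=\sum y_1K_{|y_2|}\otimes y_2$ with $y_1,y_2\in\U^+$ and $y_2$ of weight $|y_2|$. The graded dual $\O$ of $\U^+$,
with values in $\k$, is an algebra for $(fg)(y)=\sum f(y_1)g(y_2)$.

Let $T_i$ be the symmetry $T'_{i,-1}$ of [L]. It acts on $\U$ and on $V(n)$ by compatible automorphisms. Given a reduced expression
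$s_{i_1}\cdots s_{i_r}$ of the longest element $w_0$, put $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ and
\[
E_{\beta_j}^{(m)}=T_{i_1}\cdots T_{i_{j-1}}(E_{i_j}^{(m)})\in\U^+,\qquad F_{\beta_j}^{(m)}=T_{i_1}\cdots T_{i_{j-1}}(F_{i_j}^{(m)})\in\U^-.
\]
The products $E^{(a)}=E_{\beta_1}^{(a_1)}\cdots E_{\beta_r}^{(a_r)}$, $a\in\N^r$, form a basis of $\U^+$. Let $(x^{[a]})$ be the dual basis of $\O$,
and let $x_j$ be its element dual to $E_{\beta_j}$.

\begin{theorem} -- \label{PBW}
(i) The element $x^{[a]}$ equals $x^a=x_1^{a_1}\cdots x_r^{a_r}$, up to a power of $q$.\\
(ii) For $i<j$, the product $x_jx_i$ is the sum of a power of $q$ times $x_ix_j$ and of a linear combination of ordered monomials in
$x_{i+1},\dots,x_{j-1}$.\\
(iii) The dual canonical basis of $\O$ can be indexed by $\N^r$, independently of $\k$ and $q$, in such a way that its element of index $a$ lies
in $x^{[a]}+\sum_{a'<a}\k x^{[a']}$. For $l\le r$, the elements with index in $\N^l\times\{0\}$ span the same space as the corresponding $x^{[a]}$.
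\end{theorem}

Point (ii) is the formula of Levendorskii and Soibelman. All three points hold over $\A$; see [L; 38.2.3], [Ki; section 4] and [KO; section 2].

Given $w$, of length $l$, we always choose the reduced expression of $w_0$ so that it starts with one of $w$. We let $U_w\subseteq\O$ be the span of
the $x^a$ with $a\in\N^l$. This is the {\em quantum Schubert cell algebra}. The span $N_w$ of the $E^{(a)}$ with $a\in\N^l$ is the corresponding
subalgebra of $\U^+$. By (i) and (ii), applied over $\A$, its annihilator is the left ideal generated by $x_{l+1},\dots,x_r$. Dually,
\begin{equation}\label{coideal}
y\in N_w\ \Longrightarrow\ \Delta(y)=\sum y_1K_{|y_2|}\otimes y_2\quad\mbox{with all } y_2\in N_w .
\end{equation}

\paragraph{\em Two symmetries.}
Put $\lambda^\ast=-w_0\lambda$, and let $w^\ast$ be the minimal coset representative such that $w^\ast\lambda^\ast=-w\lambda$.

\begin{lemma} -- \label{symmetries}
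(i) There is a graded anti-isomorphism from $R$ to the algebra attached to $\lambda^\ast$ which reverses weights and sends $I_w$, $I^w$, $\k c_w$ to
$I^{w^\ast}$, $I_{w^\ast}$, $\k c_{w^\ast}$.\\
(ii) There is a graded anti-isomorphism from $R$ to the algebra attached to the parameter $q^{-1}$ which preserves weights, as well as each $I_w$, $I^w$ and $c_w$.
\end{lemma}

\proof (i) The automorphism of $\U$ given by $E_i\leftrightarrow F_i$ and $K_\alpha\mapsto K_{-\alpha}$ reverses the coproduct. It twists $V(n)$ into the Weyl module of
highest weight $n\lambda^\ast$ and exchanges the two kinds of Demazure modules. It remains to transpose.\\
(ii) We work over $\A$. Let $\psi$ be the bar involution of the modules $V(n)$, and let $f$ act on the component of weight $(\nu,\nu')$ of $V(m)\otimes V(n)$ by
$t^{(\nu,\nu')-(m\lambda,n\lambda)}$. The map $f(\psi\otimes\psi)\iota\psi$ matches the highest weight vectors and intertwines $F_i$ with
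$F_i\otimes1+K_{-\alpha_i}\otimes F_i$. Hence it is the map $V(m+n)\to V(n)\otimes V(m)$ followed by the flip. For a linear form $\xi$ on $V(m)$ supported in weight
$\nu$, put $\xi^\sigma=\overline{\xi\circ\psi}$ and $\kappa(\xi)=((m\lambda,m\lambda)-(\nu,\nu))/2$, which is an integer. We get
$(\xi\xi')^\sigma=t^{\kappa(\xi\xi')-\kappa(\xi)-\kappa(\xi')}\xi'^\sigma\xi^\sigma$. Thus $\xi\mapsto t^{-\kappa(\xi)}\xi^\sigma$ is a semilinear anti-automorphism.
It only rescales the dual canonical basis, and it specialises to the required map.\qed

\section{A smoothness criterion for a class of multigraded algebras.}\label{criterion}

This section does not involve quantum groups, and $Q$ may be any lattice. Modules are right modules.

\begin{definition} -- \label{convex}
A convex algebra is a $Q$-graded $\k$-algebra $U$, together with homogeneous elements $x_1,\dots,x_l$ of weights $\beta_1,\dots,\beta_l$, such that:\\
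(i) the ordered monomials $x^a$, $a\in\N^l$, form a basis of $U$;\\
(ii) for $i<j$, $x_jx_i$ is the sum of a non-zero multiple of $x_ix_j$ and of a linear combination of ordered monomials in $x_{i+1},\dots,x_{j-1}$;\\
(iii) the $\beta_j$ are primitive vectors of $Q$, some linear form $h:Q\to\Z$ is positive on all of them and, for each $j$, there is a linear form
$\eta_j:Q\to\Z$ such that $\eta_j(\beta_i)$ is negative, zero or positive according as $i<j$, $i=j$ or $i>j$.
\end{definition}

Such an algebra is an iterated Ore extension of $\k$, and $h$ makes it connected graded. By the Lemma in [LSt], it is a noetherian domain, Auslander regular, and Cohen-Macaulay
in the sense that the grade of a finitely generated module $M\ne0$ is $l-\GKdim M$. The GK dimension of a finitely generated graded module is the order of growth of its Hilbert series.
We record a standard consequence.

\begin{lemma} -- \label{purity}
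If $M$ is a finitely generated $U$-module with $\pd_UM\le l-d$, then every non-zero submodule $L$ of $M$ has GK dimension at least $d$.
\end{lemma}

\proof Let $g$ be the grade of $L$, and suppose $g>l-d$. Then $\Ext^g_U(M,U)=0$, so $\Ext^g_U(L,U)$ embeds in $\Ext^{g+1}_U(M/L,U)$. By the Auslander condition, its grade is at least $g+1$.
But its grade is exactly $g$ (see [Bj]).\qed\\

Let $A\ne0$ be a graded factor algebra of $U$. For $1\le j\le l+1$, put
\[
J_j=x_1A+\dots+x_{j-1}A,\qquad M_j=A/J_j ,
\]
so that $M_1=A$ and $M_{l+1}=\k$. By (i) and (ii), the right ideal $\sum_{i<j}x_iU$ is the span of the ordered monomials which involve some $x_i$ with $i<j$. It contains $x_jx_i$ for all
$i<j$. Hence $x_jJ_j\subseteq J_j$, and {\em left multiplication by $x_j$ is an endomorphism $\theta_j$ of $M_j$, with cokernel $M_{j+1}$}.

\begin{definition} -- \label{curves}
We let $\T(A)$ be the set of those $j$ such that $x_j^m\notin J_j$ for all $m$, and we put $d_j=|\T(A)\cap\{j,\dots,l\}|$.
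\end{definition}

The set $\T(A)$ will play the part of the set of torus-stable curves through a fixed point.

\begin{lemma} -- \label{bound}
(i) The form $\eta_j$ is non-negative on the weights of $M_j$, and the part of $M_j$ on which it vanishes is spanned by the powers of $x_j$.\\
(ii) We have $\GKdim M_j\le d_j$.
\end{lemma}

\proof The module $M_j$ is spanned by the ordered monomials in $x_j,\dots,x_l$, whence (i). Each $\theta_j^mM_j/\theta_j^{m+1}M_j$ is a quotient of a shift of $M_{j+1}$. Therefore
$H_{M_j}\le H_{M_{j+1}}\sum_mz^{m\beta_j}$. If $j\notin\T(A)$, then $\theta_j$ is nilpotent and the sum may be taken finite. Point (ii) follows by descending induction on $j$.\qed

\begin{theorem} -- \label{kumar}
Let $A\ne 0$ be a graded factor of a convex algebra $U$, and assume that $\pd_UA\le l-\GKdim A$. Then $A$ has finite global dimension if and only if
\begin{equation}\label{hilbert}
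H_A=\prod_{j\in\T(A)}(1-z^{\beta_j})^{-1}.
\end{equation}
In this case $\gldim A=\GKdim A=|\T(A)|$, and the ordered monomials in the $x_j$, $j\in\T(A)$, form a basis of $A$.
\end{theorem}

\proof Write $\T=\T(A)$.\\
1. Suppose that $\gldim A$ is finite. A finite graded free resolution of $\k$ over $A$ gives $p\in\Z[Q]$ with $pH_A=1$. A finite graded free resolution of $A$ over $U$ shows that
$H_A\prod_{j=1}^l(1-z^{\beta_j})\in\Z[Q]$. Hence $p$ divides $\prod_{j=1}^l(1-z^{\beta_j})$ in the factorial ring $\Z[Q]$. The factors $1-z^{\beta_j}$ are irreducible and pairwise non-associate,
by (iii). Comparing the terms of least degree for $h$, we get
\[
p=\prod_{j\in\T'}(1-z^{\beta_j})
\]
for some set $\T'$. In particular, $|\T'|=\GKdim A\le|\T|$, by Lemma \ref{bound}.

Let $j\in\T$, and suppose that $j\notin\T'$. The part of $p$ of least degree for $\eta_j$ is then a single monomial, namely $\prod_{i\in\T',\,i<j}(-z^{\beta_i})$. By Lemma \ref{bound}, the part of $H_{M_j}$ of least
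degree for $\eta_j$ is the infinite series $\sum_{m\ge0}z^{m\beta_j}$. So $pH_{M_j}$ has infinitely many terms. This is impossible, since $M_j$ has a finite graded free resolution over $A$. Thus $\T\subseteq\T'$.
Hence $\T=\T'$, which is (\ref{hilbert}).\\
2. Suppose that (\ref{hilbert}) holds. We show, by induction on $j$, that
\[
H_{M_j}=\prod_{i\in\T,\ i\ge j}(1-z^{\beta_i})^{-1}\qquad\mbox{and}\qquad\pd_UM_j\le l-d_j .
\]
For $j=1$, these are our hypotheses. Assume that they hold for some $j\le l$.

If $j\notin\T$, then $\eta_j$ is positive on all the non-zero weights of $M_j$. So $\beta_j$ is not a weight of $M_j$. Hence $x_j\in J_j$ and $M_{j+1}=M_j$.

If $j\in\T$, let $L$ be the kernel of $\theta_j$. Then
\[
H_{M_{j+1}}-z^{\beta_j}H_L=(1-z^{\beta_j})H_{M_j},
\]
and the right hand side has non-negative coefficients. Therefore $\GKdim L\le\GKdim M_{j+1}\le d_j-1$, by Lemma \ref{bound}. Lemma \ref{purity} forces $L=0$, so that we have an exact sequence
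\begin{equation}\label{regular}
0\longrightarrow M_j(-\beta_j)\stackrel{\theta_j}{\longrightarrow}M_j\longrightarrow M_{j+1}\longrightarrow0 .
\end{equation}
Both assertions for $j+1$ follow from it, and the induction is complete.

The sequences (\ref{regular}) give the stated basis. Taking successive mapping cones, they also give a free resolution of $\k$ over $A$, with one generator of weight $\sum_{j\in F}\beta_j$ in homological degree $|F|$
for each subset $F$ of $\T$. The generator attached to $\T$ has strictly the largest degree for $h$, so it survives in ${\rm Tor}^A_{|\T|}(\k,\k)$. Thus $\gldim A=|\T|$.\qed

\section{Quantum Kazhdan-Lusztig varieties.}\label{KLvarieties}

Fix $u\le w$, put $l=\ell(w)$ and keep the notation of Theorem \ref{PBW}.

The algebra $U_w$ is convex. Indeed, roots are primitive in $Q$, and we may take the height for $h$. For $\eta_j(\beta)$, we take the sum of the coefficients of the simple roots other than $\alpha_{i_j}$ in
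$(s_{i_1}\cdots s_{i_{j-1}})^{-1}\beta$.

For $\xi\in R(n)$, define $\varphi(\xi)\in\O$ by $\varphi(\xi)(y)=\xi(y\e_{w,n})$. For $j>l$ and $m>0$, the element $E_{\beta_j}^{(m)}$ is the image by $T_w$ of an element of $\U^+$ of non-zero weight, so it kills $\e_{w,n}$. Hence
$\varphi(\xi)\in U_w$. The kernel of $\varphi$ on $R(n)$ is $I_w\cap R(n)$. By (C2) and a comparison of dimensions, a given weight space of $U_w$ is contained in $\varphi(R(n))$ for all large $n$.
The formula for the coproduct gives
\[
\varphi(\xi\xi')=q^{(\chi,nw\lambda)}\varphi(\xi)\varphi(\xi')\qquad\mbox{if $\xi\in R(n)$ and $\varphi(\xi')$ has weight $\chi$,}
\]
and $\varphi(c_w)=1$. Consequently, $c_w$ is normal in $R_w$, and $\xi\mapsto\varphi(\xi)c_w^n$ identifies $R_w[c_w^{-1}]$ with a skew Laurent extension of $U_w$. These facts are well known when $q$ is not a root of
unity (see [J], [Y1]).

\begin{definition} -- \label{def-slice}
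Let $I_{w,u}$ be the ideal $\bigcup_n\varphi(I^u\cap R(n))$ of $U_w$. The quantum Kazhdan-Lusztig variety attached to $(u,w)$ is $A_w^u=U_w/I_{w,u}$. It is the degree zero part of $R_w^u[c_w^{-1}]$.
\end{definition}

For $(\k,q)=(\C,1)$, this is the coordinate ring of the intersection of $X^u$ with the Schubert cell $C_w$. If $q$ is not a root of unity and $\lambda$ is regular, so that $W^P=W$, the ideals $I_{w,u}$ with $u\le w$ are the
torus-invariant prime ideals of $U_w$ (see [Y1], [Y2]). We shall not use this last fact.

\begin{proposition} -- \label{CM}
The series $H_{A_w^u}$ does not depend on $\k$ and $q$. Moreover, $\GKdim A_w^u=l-\ell(u)$ and $\pd_{U_w}A_w^u\le\ell(u)$.
\end{proposition}

\proof By Theorem \ref{kashiwara}, $\varphi$ sends each element of the dual canonical basis of $R$ either to an element of the dual canonical basis of $\O$ or to zero. So $I_{w,u}$ is spanned by the basis elements with index in a
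certain set $\mathcal L\subseteq\N^l$, independent of $\k$ and $q$. By Theorem \ref{PBW} (iii), $\mathcal L$ is the set of leading exponents of the non-zero elements of $I_{w,u}$.

To identify $\mathcal L$, take $(\k,q)=(\C,1)$. Then $x_j$ is the function $t_j$ on
\[
C_w=\{\exp(t_1E_{\beta_1})\cdots\exp(t_lE_{\beta_l})wP\},
\]
and these functions are, up to sign, the Bott-Samelson coordinates. By a theorem of Knutson ([Kn2; Theo. 7], [Kn1]), the lexicographic initial ideal of $X^u\cap C_w$ in these coordinates is the Stanley-Reisner ideal of a
subword complex. This complex is shellable, with facets of cardinality $l-\ell(u)$ (see [KM]). Thus, over any field, the quotient of the polynomial ring by the monomials with exponent in $\mathcal L$ is Cohen-Macaulay of dimension $l-\ell(u)$, and has
projective dimension $\ell(u)$.

Return to arbitrary $\k$ and $q$, and filter $U_w$ by leading exponents. By Theorem \ref{PBW} (ii), $\gr U_w$ is a quantum affine space, and $\gr A_w^u$ is its quotient by the monomials with exponent in $\mathcal L$. This gives the first two assertions.
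A quantum affine space is a twist of the polynomial ring by a cocycle on $\Z^l$, and twisting preserves $\Z^l$-graded free resolutions. So $\gr A_w^u$ has projective dimension $\ell(u)$ over $\gr U_w$. A graded free resolution of it lifts to a free resolution of
$A_w^u$ over $U_w$.\qed

\begin{proposition} -- \label{T-set}
For all $\k$ and $q$, we have $\T(A_w^u)=\{j \mid s_{\beta_j}w\ge u\}$.
\end{proposition}

\proof Fix $j$. By the properties of $\eta_j$, every ordered monomial of weight $m\beta_j$ other than $x_j^m$ involves some $x_i$ with $i<j$. By Theorem \ref{PBW} (i), it follows that $x_j^m\in J_j$ if and only if some element of $I_{w,u}$ does not vanish
on $E_{\beta_j}^{(m)}$. This means that
\begin{equation}\label{test}
\xi(E_{\beta_j}^{(m)}\e_{w,n})\ne0\qquad\mbox{for some $n$ and some $\xi\in I^u\cap R(n)$.}
\end{equation}
Write $w=w_1s_iw_2$, where $w_1=s_{i_1}\cdots s_{i_{j-1}}$ and $i=i_j$. Then $s_{\beta_j}w=w_1w_2$, and $p=\la w_2\lambda,\alpha_i^\vee\ra$ is positive because $w\in W^P$. For any $y\in W$, let $\e_{y,n}$ and $c_y$ be the elements attached to
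the coset of $y$. We have $E_i^{(m)}\e_{s_iw_2,n}=F_i^{(np-m)}\e_{w_2,n}$ for $m\le np$, and the left hand side is zero for $m>np$. Now apply $T_{w_1}$, which permutes the extremal vectors up to units of $\A$. We find that $E_{\beta_j}^{(m)}\e_{w,n}$ is zero
for $m>np$, and that otherwise
\[
E_{\beta_j}^{(m)}\e_{w,n}\in\A^\ast\,F_{\beta_j}^{(np-m)}\e_{w_1w_2,n}.
\]
If $w_1w_2\ge u$, this vector lies in $V^u(n)$, so (\ref{test}) fails for all $m$. If $w_1w_2\not\ge u$, then $c_{w_1w_2}\in I^u$ by (\ref{extremal}), and (\ref{test}) holds with $n=1$, $m=p$ and $\xi=c_{w_1w_2}$.\qed

\begin{theorem} -- \label{slices}
For any field $\k$ and any $q\in\k^\ast$, the algebra $A_w^u$ has finite global dimension if and only if the complex variety $X^u$ is smooth at the point $wP$. In this case, $\gldim A_w^u=\ell(w)-\ell(u)$, and the ordered monomials in those $x_j$ for which
$s_{\beta_j}w\ge u$ form a basis of $A_w^u$.
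\end{theorem}

\proof By Proposition \ref{CM}, Theorem \ref{kumar} applies to $A_w^u$. By Propositions \ref{CM} and \ref{T-set}, neither side of (\ref{hilbert}) depends on $\k$ and $q$. Hence the finiteness of the global dimension can be tested at $(\C,1)$. There, it means
that $X^u\cap C_w$ is smooth at $wP$, and we conclude by (C3).\qed

\begin{example} -- \rm
Take $G=SL_3$, $\lambda$ regular, $w=s_1s_2s_1$ and $u=s_1$. In $U_w$ we have $x_3x_1=q^{-1}x_1x_3+(1-q^{-2})x_2$, and $I_{w,u}$ is generated by $x_1x_3-q^{-1}x_2$. Here $\T(A_w^u)=\{1,3\}$, and $A_w^u$ is the quantum plane with relation $x_3x_1=qx_1x_3$.
The degeneration used in Proposition \ref{CM} has the relation $x_1x_3=0$ and infinite global dimension. So it provides the depth of $A_w^u$, but not its regularity.
\end{example}

\section{Affine charts and their factorisation.}\label{charts}

Fix $v\in W^P$ and put $c=c_v$. In this section, an element of $R(n)$ is said to have weight $\chi$ if it is supported on the weight space of $V(n)$ of weight $nv\lambda+\chi$. Thus $c$ has weight $0$. The linear form $h(\chi)=-{\rm ht}(v^{-1}\chi)$ is positive on the non-zero
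weights of $R$, and on those of $N_v$.

\begin{lemma} -- \label{ore}
Let $D$ be a subalgebra of $R$ which contains $c$ and is graded by degree and weight. Then the powers of $c$ form a left and right Ore set in $D$.
\end{lemma}

\proof Since $R$ is a domain, left and right multiplication by $c$ are injective maps $D(n)_\chi\to D(n+1)_\chi$. By (C2), the dimension of $D(n)_\chi$ is bounded as $n$ varies. So both maps are bijective for large $n$. Therefore, given $\xi\in D$, we have $c^n\xi\in Dc$ and
$\xi c^n\in cD$ for large $n$. The Ore conditions follow by iteration.\qed\\

Let $\Gamma$ be the degree zero part of $R[c^{-1}]$. It is graded by weight, and $h$ makes it connected graded. Let $\bar I_w$ and $\bar I^u$ be the degree zero parts of the localisations of $I_w$ and $I^u$. For $u\le v\le w$, the {\em chart of $R_w^u$ at $v$} is
\[
\Lambda_w^u(v)=\Gamma/(\bar I_w+\bar I^u).
\]
It is noetherian, and $R_w^u[c^{-1}]$ is a skew Laurent extension of it. We have $\Gamma/\bar I_v=U_v$ and $\Lambda_v^u(v)=A_v^u$. By Lemma \ref{symmetries} (i), $\Lambda_w^v(v)$ is anti-isomorphic to the algebra $A_{v^\ast}^{w^\ast}$ attached to $\lambda^\ast$.
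Theorem \ref{slices} therefore gives:
\begin{equation}\label{two-slices}
\begin{array}{l}
\gldim\Lambda_v^u(v)<\infty\iff X^u\mbox{ is smooth at }vP,\\[2pt]
\gldim\Lambda_w^v(v)<\infty\iff X_w\mbox{ is smooth at }vP.
\end{array}
\end{equation}

The algebra $N_v$ acts on $R$ on the right, by $(\xi\cdot y)({\bf m})=\xi(y{\bf m})$. An element of weight $\nu$ lowers weights by $\nu$. Let $D$ be the space of elements killed by $(N_v)_+$. It contains $c$, since $h$ is non-negative on the weights of $R$. By (\ref{coideal}),
\[
(\xi\xi')\cdot y=(\xi\cdot y)\xi'\qquad\mbox{for }\xi\in R,\ \xi'\in D,\ y\in N_v .
\]
So $D$ is a subalgebra, and $(\xi c^{-n})\cdot y=(\xi\cdot y)c^{-n}$ defines an action of $N_v$ on $\Gamma$. The space $S^-$ of elements of $\Gamma$ killed by $(N_v)_+$ is the degree zero part of $D[c^{-1}]$, which is an algebra by Lemma \ref{ore}. Writing $c^{-n}s$ as a right fraction
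with numerator in $D$, we get
\begin{equation}\label{linear}
(bs)\cdot y=(b\cdot y)s\qquad\mbox{for }b\in\Gamma,\ s\in S^-,\ y\in N_v .
\end{equation}
The next proof follows that of the fundamental theorem on Hopf modules.

\begin{proposition} -- \label{hopf}
Let $\Sigma$ be a graded subspace of $\Gamma$ which maps isomorphically onto $\Gamma/\bar I_v$.\\
(i) Multiplication $\Sigma\otimes S^-\to\Gamma$ is bijective and, for all $w$, it identifies $\Sigma\otimes(\bar I_w\cap S^-)$ with $\bar I_w$.\\
(ii) The subalgebra $S^-$ maps isomorphically onto $\Gamma/\bar I^v$.
\end{proposition}

\proof (i) For $a\in\N^{\ell(v)}$, let $\sigma_a\in\Sigma$ be the preimage of $x^{[a]}\in U_v$, and let $h(a)$ be the value of $h$ on its weight. If $h(a')\ge h(a)$, then $h$ is non-positive on the weight of $\sigma_a\cdot E^{(a')}$. So this element is a scalar, and it is zero unless the weights of $\sigma_a$ and
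$E^{(a')}$ agree. If they agree, it equals $x^{[a]}(E^{(a')})$, by the definition of $\varphi$. Together with (\ref{linear}), this gives
\begin{equation}\label{triangular}
(\sigma_as)\cdot E^{(a')}=\delta_{a,a'}\,s\qquad\mbox{for }s\in S^-\mbox{ and }h(a')\ge h(a).
\end{equation}
Given a relation $\sum\sigma_as_a=0$ with some $s_a\ne0$, choose such an $a$ with $h(a)$ maximal and apply $E^{(a)}$. We get $s_a=0$, a contradiction. So multiplication is injective.

Let $b\in\Gamma$ be non-zero, and let $m$ be the largest value of $h(a)$ such that $b\cdot E^{(a)}\ne0$. If $h(a)=m$, then $s_a=b\cdot E^{(a)}$ lies in $S^-$, because $N_v$ is a graded algebra. By (\ref{triangular}), the element $b-\sum_{h(a)=m}\sigma_as_a$ is killed by all the $E^{(a')}$ with $h(a')\ge m$.
By induction on $m$, we obtain $b\in\Sigma S^-$. Finally, $V_w(n)$ is stable under $\U^+$, so the ideal $\bar I_w$ is stable under $N_v$. If $b\in\bar I_w$, all the $s_a$ produced by this process therefore lie in $\bar I_w$.\\
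(ii) The weights of $\Gamma/\bar I^v$ lie in $-Q^+$ and those of $\Sigma$ lie in $Q^+$. So $\sigma_a\in\bar I^v$ for $a\ne0$ and, by (i), $S^-$ maps onto $\Gamma/\bar I^v$. Both algebras have Hilbert series $H_\Gamma/H_{U_v}$, by (i) and (C2).\qed

\begin{theorem} -- \label{factorisation}
Let $u\le v\le w$, and put $\Lambda=\Lambda_w^u(v)$, $A^+=\Lambda_v^u(v)$ and $A^-=\Lambda_w^v(v)$.\\
1. There are graded subalgebras $B^+$ and $B^-$ of $\Lambda$ which the projections map isomorphically onto $A^+$ and $A^-$, and such that multiplication $B^+\otimes B^-\to\Lambda$ is bijective. The kernels of the projections onto $A^+$ and $A^-$ are $\Lambda B^-_+$ and $B^+_+\Lambda$, respectively.\\
2. There are also such subalgebras $B'^+$ and $B'^-$ for which $B'^-\otimes B'^+\to\Lambda$ is bijective. The two kernels are then $B'^-_+\Lambda$ and $\Lambda B'^+_+$.
\end{theorem}

\proof Apply Proposition \ref{hopf} to $\lambda^\ast$ and $v^\ast$, and transport it by Lemma \ref{symmetries} (i). We get a graded subalgebra $S^+$ of $\Gamma$, mapping isomorphically onto $\Gamma/\bar I_v$, such that $\Gamma=S^+\otimes\Sigma'$ and $\bar I^u=(\bar I^u\cap S^+)\otimes\Sigma'$ for every graded lift
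$\Sigma'$ of $\Gamma/\bar I^v$. We may take $\Sigma'=S^-$ here, and $\Sigma=S^+$ in Proposition \ref{hopf}. Then
\[
\Lambda=\big(S^+/(\bar I^u\cap S^+)\big)\otimes\big(S^-/(\bar I_w\cap S^-)\big).
\]
Let $B^+$ and $B^-$ be the two factors. Comparing Hilbert series, we have $\bar I_v=S^+\otimes S^-_+$ and $\bar I^v=S^+_+\otimes S^-$. This gives point 1. Point 2 is point 1 for the parameter $q^{-1}$, transported by Lemma \ref{symmetries} (ii).\qed

\begin{corollary} -- \label{inequalities}
In the notation of Theorem \ref{factorisation}, let $M$ be a non-zero left $A^-$-module, viewed as a $\Lambda$-module. Then
\[
\max\{\gldim A^+,\ \fd_{A^-}M\}\ \le\ \fd_\Lambda M\ \le\ \gldim A^++\fd_{A^-}M .
\]
The same holds with $+$ and $-$ exchanged. In particular, $\gldim\Lambda$ is finite if and only if $X_w^u$ is smooth at $vP$.
\end{corollary}

\proof As a left module, $\Lambda$ is free over $B^+$ and over $B'^-$. So restriction to either subalgebra does not increase flat dimension. Over $B^+$, the module $M$ is a direct sum of copies of $\k$. Over $B'^-\cong A^-$, it is the given module. This proves the first inequality.

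As a right module, $\Lambda$ is free over $B'^+$, and $A^-=\Lambda\otimes_{B'^+}\k$. So the left $\Lambda$-module $A^-$ has projective dimension at most $\gldim A^+$, and the second inequality follows by change of rings. The statement with the signs exchanged is proved by exchanging the two factorisations.
For the last assertion, take $M=\k$ and use (\ref{two-slices}) and (C4).\qed

\section{Singularities of quantum Richardson varieties.}\label{singularities}

\subsection{On the prime spectrum.}

We first attach a Bruhat interval to each prime ideal. For generic $q$, this goes back to Joseph [J]. The related fact that the charts cover the quantum full flag variety is proved in [LuR] and, at roots of unity, in [T]. We give an argument which works for all $\lambda$, $\k$ and $q$.

\begin{sublemma} -- \label{boundary}
Let $w\ne1$, and let $v_1,\dots,v_r$ be the elements of $W^P$ covered by $w$. Then the ideal $c_wR_w$ of $R_w$ contains a product of powers of the images of $I_{v_1},\dots,I_{v_r}$.
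\end{sublemma}

\proof Put $d=\ell(w)$ and $M=R_w/c_wR_w$. Write $w=s_{\gamma_i}v_i$, where $\gamma_i$ is a positive root, and put $m_i=\la v_i\lambda,\gamma_i^\vee\ra$. Let $M_i=M[c_{v_i}^{-1}]$, and let $L$ be the kernel of $M\to\prod_iM_i$. We show that $I_{v_i}^{m_i}$ vanishes in $M_i$, and then that $L=0$. This will prove the lemma.\\
1. {\em The structure of $M_i$.} Fix $i$, and drop it from the notation $v_i$, $\gamma_i$, $m_i$. Apply Theorem \ref{factorisation} to $\Lambda=\Lambda_w^1(v)$. By (C5) and Theorem \ref{slices}, $B^-=\k[x]$ with $x$ of weight $-\gamma$. No non-zero multiple of $\gamma$ is a weight of $B^+\cong U_v$, because $\gamma$ and $v^{-1}\gamma$ are
both positive. So the component of $\Lambda$ of weight $-m\gamma=w\lambda-v\lambda$ is $\k x^m$. Since $R_w$ is a domain, we get $c_wc_v^{-1}\in\k^\ast x^m$.

In the domain $\Lambda'=R_w[c_v^{-1}]$, the ideal generated by $I_v$ is $\mathfrak a=\Lambda'x$. Hence $\mathfrak a^j=\Lambda'x^j$ and $M_i=\Lambda'/\mathfrak a^m$. In particular, $I_v^m$ vanishes in $M_i$. Each $\mathfrak a^j/\mathfrak a^{j+1}$ is isomorphic to $R_v[c_v^{-1}]$ as a graded left module.

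Let $\bar M_i$ be the image of $M$ in $M_i$, with the filtration induced by the powers of $\mathfrak a$. Each of its $m$ factors is a non-zero graded left submodule of $R_v[c_v^{-1}]$, as it contains the class of $c_v^px^j$ for large $p$. So each factor contains a shifted copy of the domain $R_v$. By (C1), this gives
\[
\dim\bar M_i(n)\ \ge\ m_i\deg(X_{v_i})\frac{n^{d-1}}{(d-1)!}+o(n^{d-1}).
\]
2. {\em The ideal $L$ is small.} For $j\ne i$, we have $c_{v_i}\in I_{v_j}$ by (\ref{extremal}), so $c_{v_i}$ is nilpotent in $M_j$. For large $p$, the image of $Mc_{v_i}^p$ in $\prod_jM_j$ therefore lies in the $i$-th factor, where it is a shifted copy of $\bar M_i$. So $M/L$ contains the direct sum of these $r$ modules.
On the other hand, $\dim M(n)=\deg(X_w)n^{d-1}/(d-1)!+o(n^{d-1})$, and $\deg X_w=\sum_im_i\deg X_{v_i}$ by (C5). Hence $\dim L(n)=o(n^{d-1})$.\\
3. {\em The ideal $L$ is zero.} Use the basis of Theorem \ref{string}, and let $\nu(f)$ be the leading index of a non-zero homogeneous $f\in R_w$. The map $\nu$ is additive on products. Suppose that $L\ne0$. Among the homogeneous elements of $R_w$ with non-zero image in $L$, choose $f$ with $\nu(f)$ minimal.
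Then $\nu(f)-\nu(c_w)\notin\CC$, since otherwise we could lower $\nu(f)$ by subtracting an element of $c_wR_w$. So there is a facet $\mathcal F$ of $\CC$ whose defining inequality fails at $\nu(f)-\nu(c_w)$.

For every lattice point $s$ of $\mathcal F$, the same inequality fails at $\nu(fb_s)-\nu(c_w)$. So the elements $fb_s$ have distinct leading indices, none of which is the leading index of an element of $c_wR_w$. Their images in $L$ are thus linearly independent. As $\mathcal F$ has dimension $d$, there is $\varepsilon>0$ such that
$\dim L(n)\ge\varepsilon n^{d-1}$ for infinitely many $n$. This contradicts step 2.\qed

\begin{subproposition} -- \label{type}
Let $\p\ne R_+$ be a prime ideal of $R$. There is a unique pair $u'\le w'$ in $W^P$ such that $I_{w'}+I^{u'}\subseteq\p$ and $c_{u'},c_{w'}\notin\p$. We have $I_v\subseteq\p$ if and only if $v\ge w'$, and $I^v\subseteq\p$ if and only if $v\le u'$.
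\end{subproposition}

\proof Choose $w'$ minimal such that $I_{w'}\subseteq\p$, and suppose that $c_{w'}\in\p$. If $w'=1$, then $\p=R_+$, because $R_1=\k[c_1]$. If $w'\ne1$, Lemma \ref{boundary} contradicts the minimality of $w'$. So $c_{w'}\notin\p$. The element $u'$ is obtained by Lemma \ref{symmetries} (i). The remaining assertions
follow from (\ref{extremal}) and from the inclusions between Demazure modules.\qed\\

We call $(u',w')$ the {\em type} of $\p$. The primes of $R_w^u$ other than the irrelevant one are those whose type satisfies $u\le u'\le w'\le w$. The elements $c_{u'}$ and $c_{w'}$ are normal and non-zero modulo $\p$, so they are invertible in the Goldie quotient ring $K(\p)$ of $R/\p$.

\subsection{The singular locus.}

\begin{subdefinition} --
The algebra $R_w^u$ is regular at a prime ideal $\p$ if $K(\p)$ has finite flat dimension as a left $R_w^u$-module. The singular locus of $R_w^u$ is the set of primes, other than the irrelevant one, at which it is not regular.
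\end{subdefinition}

For a commutative noetherian ring, the first condition says that the local ring at $\p$ is regular. The module $K(\p)$ is of the kind considered in the next statement.

\begin{subproposition} -- \label{modules}
Let $u\le u'\le w'\le w$. Let $M$ be a non-zero left $R_{w'}^{u'}$-module on which $c_{u'}$ and $c_{w'}$ act bijectively. Then $M$ has finite flat dimension over $R_w^u$ if and only if $X^u$ is smooth at $u'P$ and $X_w$ is smooth at $w'P$. Moreover, the flat dimension of $M$ over $R_{w'}^{u'}$ is at most $\dim G/P+3$.
\end{subproposition}

\proof Write $f(u,w)$ for the flat dimension of $M$ over $R_w^u$. Let $v$ be $u'$ or $w'$. Since $c_v$ acts bijectively, $f(u,w)$ is also the flat dimension of $M$ over $R_w^u[c_v^{-1}]$. This ring is a skew Laurent extension of $\Lambda=\Lambda_w^u(v)$, so that
\begin{equation}\label{laurent}
\fd_\Lambda M\le f(u,w)\le\fd_\Lambda M+1
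\end{equation}
(see [McCR; 7.5.2]). Take $v=u'$. Then $M$ is a module over $A^-=\Lambda_w^{u'}(u')$. Corollary \ref{inequalities}, together with (\ref{two-slices}) and (\ref{laurent}), gives
\[
f(u,w)<\infty\iff X^u\mbox{ is smooth at }u'P\mbox{ and }f(u',w)<\infty ,
\]
as well as $f(u',w)\le f(u,w)+1$. Now take $v=w'$, start from $R_w^{u'}$, and exchange the signs. We get
\[
f(u',w)<\infty\iff X_w\mbox{ is smooth at }w'P\mbox{ and }f(u',w')<\infty ,
\]
as well as $f(u',w')\le f(u',w)+1$.

It remains to bound $f(u',w')$. The two inequalities hold in particular for $(u,w)=(1,w^P)$, so $f(u',w')\le f(1,w^P)+2$. By Corollary \ref{inequalities} and Theorem \ref{slices}, the charts of $R$ have global dimension at most $\dim G/P$. Hence $f(1,w^P)\le\dim G/P+1$, by (\ref{laurent}).\qed

\begin{subtheorem} -- \label{main}
Let $\k$ be any field, $q\in\k^\ast$ and $u\le w$ in $W^P$. Let $\p$ be a prime ideal of $R_w^u$, of type $(u',w')$. Then $R_w^u$ is regular at $\p$ if and only if the complex variety $X_w^u$ is smooth along its stratum $C_{w'}\cap C^{u'}$.

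Equivalently, the singular locus of $R_w^u$ consists of the primes, other than the irrelevant one, which contain either an ideal $I_v$ with $X_v\subseteq\Sing X_w$, or an ideal $I^v$ with $X^v\subseteq\Sing X^u$. In particular, it is closed.
\end{subtheorem}

\proof Apply Proposition \ref{modules} to $K(\p)$, and use (C4). The second formulation follows by Proposition \ref{type}.\qed

\begin{subcorollary} -- \label{open}
For all $u\le w$, the quantum open Richardson variety $R_w^u[c_u^{-1},c_w^{-1}]$ has finite global dimension.
\end{subcorollary}

\proof This ring is noetherian and, by Proposition \ref{modules}, the flat dimensions of its modules are bounded.\qed

\begin{subremark} -- \rm
The ring of Corollary \ref{open} is not zero, so that every type does occur in Theorem \ref{main}. Indeed, $\varphi(c_u^n)$ belongs to the dual canonical basis of $U_w$. Whether it lies in $I_{w,u}$ does not depend on $\k$ and $q$, and it does not in the classical case.
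\end{subremark}

\subsection{Smooth quantum Richardson varieties.}

Following [AZ], let $\QGr(R_w^u)$ be the quotient of the category of $\Z$-graded right $R_w^u$-modules by the subcategory of torsion modules. Its noetherian objects are the coherent sheaves on the non-commutative projective scheme of $R_w^u$. This scheme is called {\em smooth} if there is an integer $d$ such that
$\Ext^i_{\QGr}(M,N)=0$ for all $i>d$ and all noetherian objects $M$ and $N$. Since $\QGr(R_w^u)$ is locally noetherian, $\Ext^i_{\QGr}(M,-)$ commutes with directed colimits when $M$ is noetherian. So the vanishing then extends to all objects $N$.

\begin{subtheorem} -- \label{proj}
Let $\k$ be any field and $q\in\k^\ast$. The non-commutative projective scheme of $R_w^u$ is smooth if and only if the complex variety $X_w^u$ is smooth.
\end{subtheorem}

\proof Put $S=R_w^u$ and let $u\le v\le w$. Localisation at $c_v$ is exact and kills torsion modules. So it defines an exact functor from $\QGr(S)$ to graded $S[c_v^{-1}]$-modules. A graded $S[c_v^{-1}]$-module $N$ satisfies $\Ext^i_S(\k,N)=0$ for all $i$. Hence restriction is a right adjoint of this functor, and it is exact too.
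Since $c_v$ is a unit of degree one, graded $S[c_v^{-1}]$-modules are equivalent to $\Lambda_w^u(v)$-modules. Thus, for such a module $N$ and any graded $S$-module $M$,
\begin{equation}\label{adjunction}
\Ext^i_{\QGr}(M,N)=\Ext^i_{\Lambda_w^u(v)}(M[c_v^{-1}]_0,N_0).
\end{equation}

Suppose that the scheme is smooth. Take $M=R_v^v=\k[c_v]$ and $N=M[c_v^{-1}]$ in (\ref{adjunction}). We see that $\Lambda_w^u(v)$ has finite global dimension. By Corollary \ref{inequalities}, $X_w^u$ is smooth at all its torus-fixed points, and so it is smooth.

Conversely, suppose that $X_w^u$ is smooth. By Corollary \ref{inequalities}, the global dimensions of the charts are bounded by an integer $d$. Say that an integer $e$ is a bound for a graded ideal $J$ of $S$ if $\Ext^i_{\QGr}(M,N)=0$ for all $i>e$, all finitely generated $M$ and all graded $N$ killed by $J$. We must show that the zero ideal has a bound.
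If not, let $J$ be maximal among the graded ideals which have none. If two graded ideals have a bound, so does any graded ideal which contains their product. Hence $J$ is prime. It is not $S_+$, since modules killed by $S_+$ are torsion.

Let $(u',w')$ be the type of $J$, and put $c=c_{w'}$. This element is normal and non-zero modulo $J$, so $J+Sc$ is an ideal and has a bound $e$. Let $N$ be killed by $J$. The kernel and the cokernel of $N\to N[c^{-1}]$ are directed unions of modules which have finite filtrations with factors killed by $J+Sc$. So $\Ext^i_{\QGr}(M,-)$ vanishes on them for
$i>e$. By (\ref{adjunction}), it vanishes on $N[c^{-1}]$ for $i>d$. Therefore $\max\{d,e+1\}$ is a bound for $J$, a contradiction.\qed

\begin{subremark} -- \label{examples} \rm
1. Take $G=SL_n$ and let $\lambda$ be the $m$-th fundamental weight. The subalgebra generated by $R(1)$ is the quantum grassmannian $\O_q(G_{m,n}(\k))$, possibly after replacing $q$ by $q^{-1}$. The standard monomial bases of [LR1] and [RZ1] have the classical cardinalities. It follows that this subalgebra is the whole of $R$, and that the $R_w^u$ are the algebras
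studied in [RZ1]. By Theorem \ref{proj} and [BC; section 2], their projective schemes are smooth exactly when $X_w^u$ is a Segre product of grassmannians.\\
2. Take $G=SL_n$ and $\lambda$ regular. By Theorem \ref{proj} and [LSa], the quantum Schubert variety attached to a permutation $w$ is smooth if and only if $w$ avoids the patterns $3412$ and $4231$.\\
3. Regularity cannot be read from the torus-fixed points alone. By an example in [BC; section 2], there is a Richardson variety in $G_{3,8}$ which is singular at all its fixed points. Every chart of its quantum analogue has infinite global dimension, although the latter is regular on its open stratum.
\end{subremark}

\section*{Appendix.}

We list the facts about complex flag varieties which are used in the text. They can be found in [Br] and [BL], unless another source is given. Let $B$ and $B^-$ be opposite Borel subgroups, with $B\subseteq P$. The Schubert cells are $C_w=BwP/P$ and $C^w=B^-wP/P$. Their closures are $X_w$ and $X^w$, and $X_w^u=X_w\cap X^u$. Degrees refer to the embedding of $G/P$ defined by $\lambda$.
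The Chevalley involution of $G$ identifies $X_w$ with the variety $X^{w^\ast}$ attached to $\lambda^\ast$.\\

\noindent
{\bf (C1)} For $(\k,q)=(\C,1)$, the algebra $R_w^u$ is the homogeneous coordinate ring of $X_w^u$. In particular, $\dim R_w(n)$ is a polynomial in $n$ with leading term $\deg(X_w)\,n^{\ell(w)}/\ell(w)!$.\\
{\bf (C2)} The open set $\Omega_v=vB^-P/P$ is isomorphic to $C_v\times C^v$, equivariantly for the maximal torus. Fix $\chi$. For large $n$, the ranks of the components of weight $nv\lambda+\chi$ of $V(n)$, $V_v(n)$ and $V^v(n)$ are constant, and they are the dimensions of the corresponding weight spaces of $\C[\Omega_v]$, $\C[C_v]$ and $\C[C^v]$.\\
{\bf (C3)} This isomorphism can be chosen to identify $X^u\cap\Omega_v$ with $(X^u\cap C_v)\times C^v$ (see [KL; Lemma A.4]). So $X^u\cap C_v$ is reduced, and it is smooth at $vP$ if and only if $X^u$ is.\\
{\bf (C4)} We have $\Sing X_w^u=(\Sing X_w\cap X^u)\cup(X_w\cap\Sing X^u)$ (see [BC], [KWY]). Hence $X_w^u$ is smooth at a point of $C_{w'}\cap C^{u'}$ if and only if $X_w$ is smooth at $w'P$ and $X^u$ is smooth at $u'P$.\\
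{\bf (C5)} Let $w=s_\gamma v$ cover $v$ in $W^P$, with $\gamma$ a positive root. Then $X_w\cap C^v$ is an affine line, the orbit of $vP$ under the root subgroup of $-\gamma$. By Chevalley's formula, $\deg X_w$ is the sum of the numbers $\la v\lambda,\gamma^\vee\ra\deg X_v$ over all such $v$.

\section*{References.}

\noindent
[AZ] M. Artin, J.J. Zhang. Noncommutative projective schemes. Adv. Math. 109 (1994), 228--287.
\newline
[BC] S. Billey, I. Coskun. Singularities of generalized Richardson varieties. Comm. Algebra 40 (2012); arXiv:1008.2785.
\newline
[BL] S. Billey, V. Lakshmibai. Singular loci of Schubert varieties. Progress in Mathematics, 182. Birkh\"auser, 2000.
\newline
[Bj] J.-E. Bj\"ork. The Auslander condition on noetherian rings. Lecture Notes in Mathematics, 1404, 137--173. Springer, 1989.
\newline
[Br] M. Brion. Lectures on the geometry of flag varieties. Topics in cohomological studies of algebraic varieties, 33--85. Birkh\"auser, 2005.
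\newline
[BG] K.A. Brown, K.R. Goodearl. Zariski topologies on stratified spectra of quantum algebras. arXiv:1311.0271.
\newline
[C] P. Caldero. Toric degenerations of Schubert varieties. Transform. Groups 7 (2002), 51--60.
\newline
[G] M. Gorelik. The prime and the primitive spectra of a quantum Bruhat cell translate. J. Algebra 227 (2000), 211--253.
\newline
[J] A. Joseph. Quantum groups and their primitive ideals. Springer, 1995.
\newline
[K1] M. Kashiwara. The crystal base and Littelmann's refined Demazure character formula. Duke Math. J. 71 (1993), 839--858.
\newline
[K2] M. Kashiwara. Crystal bases of modified quantized enveloping algebra. Duke Math. J. 73 (1994), 383--413.
\newline
[KL] D. Kazhdan, G. Lusztig. Representations of Coxeter groups and Hecke algebras. Invent. Math. 53 (1979), 165--184.
\newline
[Ki] Y. Kimura. Quantum unipotent subgroup and dual canonical basis. Kyoto J. Math. 52 (2012), 277--331.
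\newline
[KO] Y. Kimura, H. Oya. Quantum twist maps and dual canonical bases. arXiv:1604.07748.
\newline
[Kn1] A. Knutson. Schubert patches degenerate to subword complexes. Transform. Groups 13 (2008), 715--726.
\newline
[Kn2] A. Knutson. Frobenius splitting, point-counting, and degeneration. arXiv:0911.4941.
\newline
[KM] A. Knutson, E. Miller. Subword complexes in Coxeter groups. Adv. Math. 184 (2004), 161--176.
\newline
[KWY] A. Knutson, A. Woo, A. Yong. Singularities of Richardson varieties. Math. Res. Lett. 20 (2013), 391--400.
\newline
[Ku] S. Kumar. The nil Hecke ring and singularity of Schubert varieties. Invent. Math. 123 (1996), 471--506.
\newline
[LSa] V. Lakshmibai, B. Sandhya. Criterion for smoothness of Schubert varieties in $Sl(n)/B$. Proc. Indian Acad. Sci. Math. Sci. 100 (1990), 45--52.
\newline
[LR1] T.H. Lenagan, L. Rigal. Quantum graded algebras with a straightening law and the AS-Cohen-Macaulay property for quantum determinantal rings and quantum Grassmannians. J. Algebra 301 (2006), 670--702.
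\newline
[LR2] T.H. Lenagan, L. Rigal. Quantum analogues of Schubert varieties in the Grassmannian. Glasg. Math. J. 50 (2008), 55--70.
\newline
[LSt] T. Levasseur, J.T. Stafford. The quantum coordinate ring of the special linear group. J. Pure Appl. Algebra 86 (1993), 181--186.
\newline
[Li] P. Littelmann. Cones, crystals, and patterns. Transform. Groups 3 (1998), 145--179.
\newline
[LY] J.-H. Lu, S. Yu. Bott-Samelson atlases, total positivity, and Poisson structures on some homogeneous spaces. Selecta Math. (N.S.) 26 (2020).
\newline
[LuR] V.A. Lunts, A.L. Rosenberg. Localization for quantum groups. Selecta Math. (N.S.) 5 (1999), 123--159.
\newline
[L] G. Lusztig. Introduction to quantum groups. Progress in Mathematics, 110. Birkh\"auser, 1993.
\newline
[McCR] J.C. McConnell, J.C. Robson. Noncommutative Noetherian rings. Graduate Studies in Mathematics, 30. American Mathematical Society, 2001.
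\newline
[RZ1] L. Rigal, P. Zadunaisky. Quantum analogues of Richardson varieties in the grassmannian and their toric degeneration. arXiv:1107.1396.
\newline
[RZ2] L. Rigal, P. Zadunaisky. Quantum toric degeneration of quantum flag and Schubert varieties. arXiv:1902.07675.
\newline
[T] T. Tanisaki. Affine open covering of the quantized flag manifolds at roots of unity. arXiv:1912.08401.
\newline
[Y1] M. Yakimov. Invariant prime ideals in quantizations of nilpotent Lie algebras. Proc. Lond. Math. Soc. (3) 101 (2010), 454--476.
\newline
[Y2] M. Yakimov. On the spectra of quantum groups. Mem. Amer. Math. Soc. 229 (2014), no. 1078.

\end{document}
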